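\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}

\newcommand{\CIc}{{\mathcal C}^\infty_{\rm c}}

\title{Bouncing ball modes and integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burq and Zworski showed that an eigenfunction of the Bunimovich stadium keeps a
fixed fraction of its mass in each neighbourhood of the wings, however high its
energy. We prove their theorem, in its full inhomogeneous form, by adding two
integral identities for a primitive of the cut-off solution. The energy cancels
in the sum, so the proof needs no Fourier series, no one dimensional control
estimate and no division into cases.
\end{abstract}

\maketitle

A short wave in a cavity behaves much like a billiard ball, and one would like to
know how far the resemblance goes. A ball can stay on a single closed orbit
forever. Can a standing wave do the same?

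The usual testing ground for this question is the Bunimovich stadium $\Omega$.
After a dilation it consists of a rectangle $R=[0,1]_x\times[0,a]_y$ and two
half-discs, the {\em wings}, attached to its vertical sides. The standing waves,
or states, are the solutions of
\[
Pv=0 \ \text{ in } \Omega\,,\qquad v=0 \ \text{ on } \partial\Omega\,,\qquad
P=-\partial_x^2-\partial_y^2-\lambda^2\,.
\]
The billiard flow is ergodic \cite{Bu79}, and as a result most states become
evenly distributed when $\lambda\to\infty$ \cite{GeLe93}. The balls bouncing
vertically in $R$, however, never see the wings, and they are the natural source
of exceptions. Hassell \cite{Ha10} showed that exceptional sequences of states
exist in almost every stadium. Recently Li and Zworski \cite{LiZw26} found states
concentrating in $R$ for almost every horizontal stretching of the stadium.

The following result of Burq and Zworski \cite{BuZw05} limits such concentration.
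In particular, no sequence of states can settle on a single vertical orbit inside
$R$.

\medskip
\noindent
{\bf Theorem.} {\em For every neighbourhood $V$ of the closed wings there is a
constant $c>0$, independent of $\lambda$, such that all states satisfy
$\int_{V\cap\Omega}|v|^2\geq c\int_\Omega|v|^2$.}
\medskip

The proof in \cite{BuZw05} cuts $v$ off to $R$ and appeals to a control estimate
for the rectangle. To get that estimate one expands in a sine series in $y$ and
bounds solutions of an equation for $\partial_x^2+z$, uniformly in
$z\in{\mathbb R}$. This is done by the variation of constants formula in one range
of $z$, and by coercivity in the other. The other proofs known to us,
\cite[Sect.~6.3]{BuZw04} and \cite{Ma06}, rest on the same control estimate, and
the related results of \cite{BuHi07} and \cite{HiMa12} are also obtained mode by
mode.

We use instead an identity of Rellich type \cite{Re40} for the vector field
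$(x-1)\partial_x$. Such identities are standard (see for instance
\cite[Lemma 1]{ChDa19}). The closest earlier work is that of Burq, Hassell and
Wunsch \cite{BuHaWu07}, who applied one to $v$ itself and bounded the mass in the
wings proper from below by a negative power of $\lambda$. The obstacle to a uniform
bound is that the identity controls $\partial_x v$, and after a cut-off it also
asks for $\partial_x v$ near the wings. Our observation is that it can be applied
to a {\em primitive in $x$} of the cut-off solution, although that primitive no
longer vanishes at the right end of $R$. Taking a primitive (in time) to lower the
order of an estimate is a familiar device in the control of waves \cite{Li88}, but
we have not seen it used for the present problem. The cut-off, and the way of
writing its commutator with $P$, are taken from \cite{BuZw05}.

Subscripts $x$ and $y$ will denote derivatives, and $\|\cdot\|$ the norm of
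$L^2(R)$. We put
\begin{equation}
\label{eq:I}
Ig(x,y)=\int_0^x g(s,y)\,ds\,,\qquad\text{so that}\qquad \|Ig\|\leq\|g\|
\end{equation}
by the Cauchy--Schwarz inequality. All we need to know about the rectangle is the
following.

\medskip
\noindent
{\bf Proposition.} {\em Suppose that $w\in H^2(R)$ vanishes on the horizontal sides
of $R$ and near $x=0$, and that $w_x$ vanishes near $x=1$. Then for every
$\lambda\geq0$,}
\[
\|w_x\|\leq\tfrac32\,\|Pw\|\,.
\]

\begin{proof}
Since $P$ has real coefficients we may take $w$ real. On each side of $R$ either
$w$ or its normal derivative is zero, so Green's formula gives
\begin{equation}
\label{eq:one}
\int_R w\,Pw=\int_R\big(w_x^2+w_y^2-\lambda^2w^2\big)\,.
\end{equation}
Next we multiply the identity
\[
2w_x\,Pw=-\partial_x\big(w_x^2-w_y^2+\lambda^2w^2\big)-2\,\partial_y(w_xw_y)
\]
by $x-1$ and integrate by parts. There are no boundary terms, because $w=0$ near
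the left side, $x-1=0$ on the right side, and $w_x=0$ on the horizontal sides. Thus
\begin{equation}
\label{eq:two}
\int_R 2(x-1)w_x\,Pw=\int_R\big(w_x^2-w_y^2+\lambda^2w^2\big)\,.
\end{equation}
Adding \eqref{eq:one} and \eqref{eq:two} removes both $w_y$ and $\lambda$ from the
right hand side. As $w=Iw_x$, we have $\|w\|\leq\|w_x\|$, and hence
\[
2\|w_x\|^2=\int_R\big(w+2(x-1)w_x\big)\,Pw\leq3\,\|w_x\|\,\|Pw\|\,.\qedhere
\]
\end{proof}

We now come to the precise statement, which is Theorem$'$ of \cite{BuZw05}. Any $V$
as above contains $\Omega\setminus R_1$ for a suitable $R_1$, so the case $f=0$
gives the first theorem.

\medskip
\noindent
{\bf Theorem$'$.} {\em Let $R_1=[\alpha,\beta]\times[0,a]$, where
$0<\alpha<\beta<1$. There is a constant $C$, depending only on $\alpha$ and
$\beta$, such that if $\lambda\geq0$, $v\in H^1_0(\Omega)$ and
$Pv=f\in L^2(\Omega)$, then}
\[
\int_\Omega|v|^2\leq C\Big(\int_\Omega|f|^2+\int_{\Omega\setminus R_1}|v|^2\Big)\,.
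\]

\begin{proof}
Choose $\chi=\chi(x)\in\CIc((0,1);[0,1])$ equal to $1$ on $[\alpha,\beta]$, and
define on $R$
\[
w=I(\chi v)\,.
\]
Then $w$ vanishes on the horizontal sides and near $x=0$, and $w_x=\chi v$ vanishes
near $x=1$. In the sense of distributions,
\[
\partial_x(Pw)=P(\chi v)=\chi f+\chi''v-2\,\partial_x(\chi'v)\,.
\]
We integrate this from $x=0$, near which $w$ and $\chi$ are zero, and get
\begin{equation}
\label{eq:Pw}
Pw=I(\chi f+\chi''v)-2\chi'v\,.
\end{equation}
Both $w$ and $w_x$ lie in $H^1(R)$, and \eqref{eq:Pw} then puts $w_{yy}$ in
$L^2(R)$. So $w\in H^2(R)$ and the proposition applies. Since $\chi'=\chi''=0$ on
$R_1$, it gives, together with \eqref{eq:I} and \eqref{eq:Pw},
\[
\|v\|_{L^2(R_1)}\leq\|w_x\|\leq\tfrac32\,\|Pw\|
\leq\tfrac32\,\|f\|
+\tfrac32\big(\sup|\chi''|+2\sup|\chi'|\big)\|v\|_{L^2(R\setminus R_1)}\,.
\]
It remains to square and to add $\int_{\Omega\setminus R_1}|v|^2$ to both sides.
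\end{proof}

We end with three remarks, none of which is needed above.

First, the shape of the wings played no role. The Dirichlet condition served only
to dispose of the boundary terms containing $ww_y$ and $w_xw_y$ on the horizontal
sides. A Neumann or periodic condition does that equally well, so the proof also
covers surfaces containing a flat cylinder.

Second, the dependence on the neighbourhood can be read off. Let
$[\alpha,\beta]=[\varepsilon,1-\varepsilon]$ and choose $\chi$ with
$\chi'=O(\varepsilon^{-1})$ and $\chi''=O(\varepsilon^{-2})$. Using
$\|I(\chi''v)\|\leq\|\chi''\|_{L^2(0,1)}\|v\|_{L^2(R\setminus R_1)}$ in the last
step, we obtain
\[
\|v\|_{L^2(\Omega)}\leq C_0\big(\|f\|_{L^2(\Omega)}
+\varepsilon^{-3/2}\|v\|_{L^2(\Omega\setminus R_1)}\big)
\]
with an absolute constant $C_0$. A normalized state therefore has mass at least
$C_0^{-2}\varepsilon^3$ outside $R_1$. No better power holds for all shapes of the
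wings, as the state $\sin(\pi x)\sin(\pi y/a)$ of the bare rectangle shows.

Third, the control estimate for the rectangle used in \cite{BuZw05}, which we have
bypassed, follows in the same way. Let $v\in H^1_0(R)$ solve $Pv=f+\partial_xg$ with
$f,g\in L^2(R)$, and let $J\subset(0,1)$ be a nonempty open interval. Extend $v$ and
$f$ by odd reflections, and $g$ by even reflections, across $x=0$ and $x=1$. The
equation then holds for $-1<x<2$. Take $\chi\in\CIc((-1,2))$ equal to $1$ on
$[0,1]$, with $\chi'$ supported in $(-J)\cup(2-J)$. With $I$ now integrating from
$-1$, the function $w=I(\chi v)$ satisfies
\[
Pw=I(\chi f-\chi'g+\chi''v)+\chi g-2\chi'v\,,
\]
and the proposition, rescaled to $[-1,2]\times[0,a]$, gives
$\|v\|\leq C_J\big(\|f\|+\|g\|+\|v\|_{L^2(J\times[0,a])}\big)$.

\begin{thebibliography}{99}

\bibitem{Bu79} L.A. Bunimovich, {\em On the ergodic properties of nowhere
dispersing billiards}, Comm. Math. Phys. {\bf 65} (1979), 295--312.

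\bibitem{BuHaWu07} N. Burq, A. Hassell and J. Wunsch, {\em Spreading of quasimodes
in the Bunimovich stadium}, Proc. Amer. Math. Soc. {\bf 135} (2007), 1029--1037.

\bibitem{BuHi07} N. Burq and M. Hitrik, {\em Energy decay for damped wave equations
on partially rectangular domains}, Math. Res. Lett. {\bf 14} (2007), 35--47.

\bibitem{BuZw04} N. Burq and M. Zworski, {\em Geometric control in the presence of
a black box}, J. Amer. Math. Soc. {\bf 17} (2004), 443--471; arXiv:math/0304184.

\bibitem{BuZw05} N. Burq and M. Zworski, {\em Bouncing ball modes and quantum
chaos}, SIAM Rev. {\bf 47} (2005), 43--49; arXiv:math/0306278.

\bibitem{ChDa19} T.J. Christiansen and K. Datchev, {\em Resolvent estimates, wave
decay, and resonance-free regions for star-shaped waveguides}, arXiv:1910.01038.

\bibitem{GeLe93} P. G\'erard and \'E. Leichtnam, {\em Ergodic properties of
eigenfunctions for the Dirichlet problem}, Duke Math. J. {\bf 71} (1993), 559--607.

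\bibitem{Ha10} A. Hassell, {\em Ergodic billiards that are not quantum unique
ergodic}, with an appendix by A. Hassell and L. Hillairet, Ann. of Math.
{\bf 171} (2010), 605--618.

\bibitem{HiMa12} L. Hillairet and J.L. Marzuola, {\em Nonconcentration in partially
rectangular billiards}, Anal. PDE {\bf 5} (2012), 831--854.

\bibitem{LiZw26} Z. Li and M. Zworski, {\em Bouncing-ball modes in ergodic
billiards}, arXiv:2609.36501.

\bibitem{Li88} J.-L. Lions, {\em Contr\^olabilit\'e exacte, perturbations et
stabilisation de syst\`emes distribu\'es}, Tome 1, Masson, Paris, 1988.

\bibitem{Ma06} J. Marzuola, {\em Eigenfunctions for partially rectangular
billiards}, Comm. Partial Differential Equations {\bf 31} (2006), 775--790.

\bibitem{Re40} F. Rellich, {\em Darstellung der Eigenwerte von
$\Delta u+\lambda u=0$ durch ein Randintegral}, Math. Z. {\bf 46} (1940), 635--636.

\end{thebibliography}

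\end{document}
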